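\documentclass[11pt]{llncs}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\vote}{\mathsf{vote}}
\newcommand{\rival}{\mathsf{rival}}

\begin{document}
\pagestyle{plain}
\title{Popular matchings with one-sided ties:\\ a short proof and a linear time algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $G=(A\cup B,E)$ be a bipartite graph with $n$ vertices and $m$ edges. Every vertex of $A$ has a strict ranking of its neighbors, while a vertex of $B$ only wishes to be matched. A matching is \emph{popular} if it loses no head-to-head election in which all vertices vote. Cseh, Huang, and Kavitha showed that in $O(n^2)$ time one can find a popular matching or decide that there is none. We give a short proof of their theorem, which also improves the running time to $O(n+m)$. The algorithm places bids of value 1 or 2 on the edges and lowers them by two local rules. It computes no maximum matchings along the way, and its analysis uses only the classical theorems of Hall and Egerv\'ary.
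\end{abstract}

\section{Introduction}
\label{sec:intro}

The input is a bipartite graph $G=(A\cup B,E)$ with a set $A$ of \emph{applicants} and a set $B$ of \emph{posts}. We write $n=|A\cup B|$ and $m=|E|$. Each applicant orders her neighbors strictly, and the preference list of each post is a single tie. Every vertex would rather be matched than unmatched. Between two matchings that both match her, an applicant prefers the one that gives her the better post. A post is indifferent between two matchings that both match it. Let $\phi(M,N)$ count the vertices of $A\cup B$ that prefer matching $M$ to matching~$N$.

\begin{definition}
A matching $M$ is \emph{popular} if no matching $N$ has $\phi(N,M)>\phi(M,N)$.
\end{definition}

Some instances have no popular matching. The \emph{popular matching problem} asks us to find one or to report that none exists. The main theorem of Cseh, Huang, and Kavitha~\cite{CHK17} is that this can be done in $O(n^2)$ time. Since $m\le n^2/4$, it is implied by the following theorem, which we prove here.

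\begin{theorem}
\label{thm:main}
If all applicants have strict preference lists and the list of every post is a single tie, then the popular matching problem can be solved in $O(n+m)$ time.
\end{theorem}

By duality, a matching is popular exactly when the posts can be given prices in $\{0,1,2\}$ so that every applicant gets something she demands and every post of positive price is matched. The difficulty is to find the prices without knowing the matching. Our idea is to ignore the matching constraint while searching for them. An applicant may bid on many posts at once, provided that \emph{other} applicants bid enough on her alternatives. This condition is monotone, so it has a largest solution, which we find by greedily lowering bids. Two counting arguments then show that the highest remaining bids are the right prices whenever a popular matching exists.

\medskip

\noindent{\bf Background.\ \ }
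Popularity goes back to G\"ardenfors~\cite{Gar75}. Abraham et al.~\cite{AIKM07} solved the problem in which only applicants vote. We borrow their last resort posts and, like them, finish with a graph in which applicants have degree at most two. Popularity was tested by weighted matching in~\cite{BIM10}, and linear programming duality was applied to it in~\cite{KMN11}.

The algorithm of~\cite{CHK17} splits $B$ into three sets $X,Y,Z$, which play the role of our prices $2,1,0$. It updates them by repeated Dulmage--Mendelsohn decompositions. The proof analyzes alternating paths and cycles, builds a second partition from a popular matching, and compares the two partitions through a series of auxiliary graphs. We retain its plan of computing one extremal partition and then matching the applicants in a sparse graph~$H$, but use none of its lemmas. The same paper proves $\mathsf{NP}$-hardness when some posts have strict lists, a separate result that we do not revisit. Posts with capacities were treated by Gopal et al.~\cite{GNNR19}.

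The other closely related work is that of Kavitha, Kir\'aly, Matuschke, Schlotter, and Schmidt-Kraepelin~\cite{KKMSS22}. The net vote of the posts for $N$ against $M$ is $|N|-|M|$, so our problem is their \emph{popularity with penalty~2}. They solve it, even for partial order preferences, by a reduction to the popular assignment problem. Their algorithm for that problem takes $O(mn^{5/2})$ time and alternates between computing a matching and changing the levels of objects. Our Lemma~\ref{lem:certificate} is a version of their dual certificates, and our demanded edges form their level graph, with level equal to 2 minus price. Comparing two price vectors on the set where they agree, as we do in Section~\ref{sec:necessary}, is also familiar from their work and from assignment markets~\cite{DG85}.

To our knowledge, the new ingredients are the relaxation to bids and Lemma~\ref{lem:cover}. They replace the sequence of matching computations in both earlier algorithms, together with its analysis, and they yield the linear running time.

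\medskip

\noindent{\bf Organization of the paper.} Section~\ref{sec:prelims} characterizes popular matchings by prices. Section~\ref{sec:algo} gives the algorithm, proves it correct, and bounds its running time.

\section{Preliminaries}
\label{sec:prelims}

Isolated vertices affect no election, so we assume that $G$ has none. Let $f(a)$ be the first choice of applicant~$a$. Her \emph{options} are her neighbors in $G$ and a private dummy post $\ell(a)$, which she ranks last. Dummy posts do not belong to $G$ and do not vote. We write $M(a)$ for the partner of $a$ in $M$, with $M(a)=\ell(a)$ if $a$ is unmatched. For options $b,c$ of $a$, let $\vote_a(c,b)$ be $+1$ if she prefers $c$ to $b$, $-1$ if she prefers $b$ to $c$, and $0$ if $b=c$. Thus $\vote_a(c,b)=-\vote_a(b,c)$.

A \emph{price function} is a map $p:B\to\{0,1,2\}$. Dummy posts always have price~1. Applicant $a$ \emph{demands} her option $b$ at $p$ if
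\begin{equation}
\label{eq:demand}
p(c)\ \ge\ p(b)+\vote_a(c,b)\qquad\text{for every option $c$ of $a$.}
\end{equation}
The inequality is automatic for $c=b$ and for $c=\ell(a)$, so only the posts $c\in B\setminus\{b\}$ need to be checked.

\begin{lemma}
\label{lem:two}
At any price function, each applicant demands either one or two options. They can be found in time linear in her degree.
\end{lemma}
\begin{proof}
Let $\mu$ be the lowest price among her options. Her favorite option of price $\mu$ satisfies~\eqref{eq:demand}. Any option satisfying~\eqref{eq:demand} costs at most $\mu+1$ and is her favorite at its price. So the only other candidate is her favorite option of price $\mu+1$, if there is one, and it can be tested directly. \qed
\end{proof}

We say that $p$ \emph{certifies} a matching $M$ if every applicant $a$ demands $M(a)$ at $p$ and every post of $B$ with positive price is matched in~$M$. We need the duality theorem for weighted bipartite matching in its complementary slackness form.

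\begin{theorem}[Egerv\'ary; see {\cite[Theorem 17.1]{Sch03}}]
\label{thm:egervary}
Let $w:E\to\mathbb{Z}_{\ge0}$. A matching $M$ has maximum weight if and only if there is a function $y:A\cup B\to\mathbb{Z}_{\ge0}$ that vanishes on the vertices unmatched in $M$ and satisfies $y(a)+y(b)\ge w(a,b)$ for all $(a,b)\in E$, with equality for $(a,b)\in M$.
\end{theorem}

\begin{lemma}
\label{lem:certificate}
A matching $M$ is popular if and only if some price function certifies it.
\end{lemma}
\begin{proof}
Put $w(a,b)=2+\vote_a(b,M(a))$ if $a$ is matched in $M$, and $w(a,b)=2$ otherwise. Consider the net vote for a matching $N$ against~$M$. Applicants matched in both contribute $w(N)-2|N|$. The other applicants contribute $|N|-|M|$, and so do the posts. Hence
\[
\phi(N,M)-\phi(M,N)\ =\ w(N)-2|M|\ =\ w(N)-w(M).
\]
So $M$ is popular if and only if it has maximum weight, and we can apply Theorem~\ref{thm:egervary}.

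The edges of $M$ have weight~2. Therefore the functions $y:A\cup B\to\mathbb{Z}_{\ge0}$ that vanish on unmatched vertices and give equality on $M$ are exactly those of the following form. On $B$, the function $y$ is a price function $p$ that vanishes on unmatched posts. On $A$, we have $y(a)=2-p(M(a))$ if $a$ is matched and $y(a)=0$ if not. For such a $y$, the inequality $y(a)+y(c)\ge w(a,c)$ is equivalent to
\[
p(c)\ \ge\ p(M(a))+\vote_a(c,M(a)).
\]
(For an unmatched $a$, both say $p(c)\ge2$.) These inequalities hold on all edges $(a,c)$ exactly when every $a$ demands~$M(a)$. \qed
\end{proof}

\section{Finding popular matchings by lowering bids}
\label{sec:algo}

A \emph{bidding} is a map $\beta:E\to\{0,1,2\}$, where $\beta(a,b)$ is the bid of $a$ on~$b$. For an edge $(a,c)$, let $\rival_\beta(a,c)$ be the highest bid on $c$ by an applicant other than $a$, or 0 if $c$ has no other neighbor. We call $\beta$ \emph{closed} if, for every applicant $a$ and all distinct neighbors $b,c\in B$ of~$a$,
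\begin{equation}
\label{eq:closed}
\beta(a,b)>0\quad\Longrightarrow\quad\rival_\beta(a,c)\ \ge\ \beta(a,b)+\vote_a(c,b).
\end{equation}
This is condition~\eqref{eq:demand} with rival bids in place of prices. In words, a bid of 1 needs a rival bid of 2 on every better neighbor. A bid of 2 is possible only on $f(a)$, and it needs a positive rival bid on every other neighbor. The algorithm lowers the bids that violate these requirements.

\begin{enumerate}[(I)]
\item Start with $\beta(a,f(a))=2$ for all $a\in A$ and with $\beta=1$ on all other edges. Apply the following rules to edges $(a,c)$, in any order, until neither rule changes~$\beta$.
\begin{enumerate}[1.]
\item If $\rival_\beta(a,c)\le1$, set $\beta(a,b)=0$ for every neighbor $b$ that $a$ ranks below~$c$.
\item If $\rival_\beta(a,c)=0$ and $c\ne f(a)$, set $\beta(a,f(a))=1$.
\end{enumerate}

\smallskip

\item For each $b\in B$, let $p(b)$ be the highest bid on~$b$. Let $H$ be the bipartite graph between $A$ and all posts, dummies included, that joins each applicant to the options she demands at~$p$.

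\smallskip

\item If some connected component of $H$ has more applicants than posts, report that $G$ has no popular matching. Otherwise return a matching certified by $p$, built as in Section~\ref{sec:sufficient}.
\end{enumerate}

Rule~1 never touches the bid on $f(a)$, so neither rule ever raises a bid and phase~(I) terminates.

\begin{lemma}
\label{lem:largest}
The bidding $\beta$ at the end of phase~(I) is closed, and $\gamma\le\beta$ for every closed bidding~$\gamma$.
\end{lemma}
\begin{proof}
Bids of 2 occur only on first choices. So a bid of 1 violating~\eqref{eq:closed} would be lowered by rule~1, and a bid of 2 violating it would be lowered by rule~2. Thus the final $\beta$ is closed.

Let $\gamma$ be closed. It too bids 2 only on first choices, so $\gamma\le\beta$ at the start. As long as $\gamma\le\beta$, we have $\rival_\gamma\le\rival_\beta$. Hence if rule~1 applies to $(a,c)$, then~\eqref{eq:closed} for $\gamma$ forces $\gamma(a,b)=0$ for all $b$ below~$c$. If rule~2 applies, it forces $\gamma(a,f(a))\le1$. So both rules preserve $\gamma\le\beta$. \qed
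\end{proof}

The correctness of the algorithm is the content of the next theorem. In its proof, $\beta$ is the final bidding, and $p$ and $H$ are as in phase~(II).

\begin{theorem}
\label{thm:correct}
There is a popular matching in $G$ exactly when no connected component of $H$ has more applicants than posts. In that case $p$ certifies a matching.
\end{theorem}

\subsubsection{Two examples.}
Both instances are taken from~\cite{CHK17}. In the first, $a_1$ and $a_2$ have the list $b_1>b_2$, and $a_3$ has the list $b_1>b_2>b_3$. Nobody bids 2 on $b_2$, so $a_3$ drops her bid on~$b_3$. She has no rival at $b_3$, so she lowers her bid on $b_1$ to~1. The bidding is now closed, and $b_1,b_2,b_3$ get the prices $2,1,0$. Applicants $a_1,a_2$ demand $b_1$ and $b_2$, while $a_3$ demands $b_2$ and~$b_3$. These prices certify $\{(a_1,b_1),(a_2,b_2),(a_3,b_3)\}$.

In the second instance, all three applicants have the list $b_1>b_2>b_3$. The bids on $b_3$ are dropped, then the bids on $b_1$ fall to 1, and then the bids on $b_2$ are dropped. At the prices $1,0,0$, all three applicants demand just $b_1$ and $b_2$, so there is no popular matching.

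\subsection{Proof of Theorem~\ref{thm:correct}: the sufficient part}
\label{sec:sufficient}

Phase~(I) makes no reference to matchings. Nevertheless, the posts that still carry a positive bid can always be matched.

\begin{lemma}
\label{lem:cover}
The graph $H$ has a matching that covers every post $b\in B$ with $p(b)>0$.
\end{lemma}
\begin{proof}
Call $a$ a \emph{top bidder} for $b$ if $\beta(a,b)=p(b)>0$. Since $\beta$ is closed, every other neighbor $c\in B$ of such an $a$ satisfies
\begin{equation}
\label{eq:top}
p(c)\ \ge\ \rival_\beta(a,c)\ \ge\ p(b)+\vote_a(c,b).
\end{equation}
So $a$ demands~$b$. By Lemma~\ref{lem:two}, an applicant is therefore a top bidder for at most two posts.

Suppose that $a$ is a top bidder for two posts $b$ and~$c$. Add~\eqref{eq:top} to the same chain with $b$ and $c$ exchanged. The votes cancel, so equality holds throughout. Thus $\rival_\beta(a,b)=p(b)$ and $\rival_\beta(a,c)=p(c)$, which means that each of $b$ and $c$ has a top bidder other than~$a$.

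Now let every post of $B$ with positive price divide one unit equally among its top bidders. An applicant receives either at most 1 from a single post or at most $1/2$ from each of two posts. Hence any $k$ of these posts have at least $k$ neighbors in $H$, and Hall's theorem gives the matching. \qed
\end{proof}

Assume that no component of $H$ has more applicants than posts. By Lemma~\ref{lem:two}, we may view a component as a connected multigraph. Its vertices are its posts, and each of its applicants is an edge joining the options she demands (a loop if there is only one). If it has $k$ vertices, then it has $k-1$ or $k$ edges.
\begin{itemize}
\item With $k-1$ edges, it is a tree. Its posts cannot all be matched in $H$, so by Lemma~\ref{lem:cover} one of them is a dummy or has price~0. Root the tree at such a post, and assign to each edge its endpoint farther from the root.
\item With $k$ edges, it is a spanning tree plus one extra edge. Root the tree at an endpoint of the extra edge, treat the tree edges as before, and assign the root to the extra edge.
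\end{itemize}
Every applicant gets an option that she demands, no post is used twice, and every post of $B$ with positive price is used. Discarding the dummies leaves a matching in $G$ certified by~$p$. It is popular by Lemma~\ref{lem:certificate}.

\subsection{Proof of Theorem~\ref{thm:correct}: the necessary part}
\label{sec:necessary}

Let $M$ be a popular matching, and let $q$ be a price function certifying it (Lemma~\ref{lem:certificate}).

\begin{lemma}
\label{lem:dominate}
We have $q(b)\le p(b)$ for all $b\in B$.
\end{lemma}
\begin{proof}
Put $\gamma(a,b)=q(b)$ for $(a,b)\in M$, and $\gamma=0$ on all other edges. Unmatched posts have price 0 under $q$, so the highest bid of $\gamma$ on any post $c$ is~$q(c)$. If $(a,b)\in M$ and $c\ne b$ is a neighbor of $a$, then $\gamma(a,c)=0$, and so
\[
\rival_\gamma(a,c)\ =\ q(c)\ \ge\ q(b)+\vote_a(c,b).
\]
Thus $\gamma$ is closed. Lemma~\ref{lem:largest} gives $\gamma\le\beta$, and comparing highest bids gives $q\le p$. \qed
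\end{proof}

Let $T=\{b\in B: p(b)>q(b)\}$ and $A_T=\{a\in A: M(a)\in T\}$. Take an applicant $a\notin A_T$ and put $b=M(a)$, which may be a dummy. Then $p(b)=q(b)$, so every option $c$ of $a$ satisfies
\[
p(c)\ \ge\ q(c)\ \ge\ p(b)+\vote_a(c,b).
\]
Hence $a$ still demands $b$ at~$p$. For $c\in T$ the first inequality is strict, which gives $p(b)<p(c)+\vote_a(b,c)$. So $a$ demands no post of $T$ at~$p$.

Thus all neighbors of $T$ in $H$ lie in~$A_T$. The posts in $T$ have positive price under $p$, so Lemma~\ref{lem:cover} matches $T$ into $A_T$ within~$H$. Since $|A_T|\le|T|$, this matching covers all of~$A_T$. Extend it by the edges $(a,M(a))$ for $a\notin A_T$, which lie in $H$ and avoid~$T$. The result is a matching in $H$ that covers $A$, so no component of $H$ has more applicants than posts. This completes the proof of Theorem~\ref{thm:correct}.

\subsubsection{Running time.}
Phase~(I) can be run with counters, in the manner of the linear time algorithm for Horn formulas~\cite{DG84}. For each post $c$ and $j\in\{1,2\}$, maintain the number $n_j(c)$ of bids on $c$ that are at least~$j$. We have $\rival_\beta(a,c)\ge j$ exactly when $n_j(c)\ge2$, or $n_j(c)=1$ and $\beta(a,c)<j$. So $\rival_\beta(a,c)$ can be evaluated in constant time. It changes only when $n_1(c)$ or $n_2(c)$ drops to 1 or to 0, which happens at most four times for each~$c$.

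Put every post in a queue at the start, and insert it again at each such drop. When $c$ leaves the queue, apply both rules to all edges $(a,c)$. Once the queue is empty, every edge has been examined after the last change of its rival bid, so phase~(I) is over. Each edge is examined at most five times. Rule~2 takes constant time. The positive bids of an applicant always occupy a prefix of her list, and rule~1 shortens this prefix from its end. This takes constant time, plus constant time for each bid that drops to~0. Hence phase~(I) takes $O(n+m)$ time.

Phase~(II) takes $O(n+m)$ time by Lemma~\ref{lem:two}. The graph $H$ has $O(n)$ vertices and edges, and phase~(III) only needs its components and a rooted spanning tree of each. This proves Theorem~\ref{thm:main}.

\subsubsection{Conclusions and open problems.}
When applicants have strict lists and posts only wish to be matched, two local rules find prices that certify a popular matching whenever one exists. Strictness is used to bound the number of demanded options by two, and Lemma~\ref{lem:cover} depends on this bound. With ties in the applicants' lists, the problem is still solvable in polynomial time~\cite{KKMSS22}. We do not know whether it can then be solved as fast as a single maximum matching computation.

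\begin{thebibliography}{10}

\bibitem{AIKM07}
D.J. Abraham, R.W. Irving, T.~Kavitha, and K.~Mehlhorn.
\newblock Popular matchings.
\newblock {\em SIAM Journal on Computing}, 37(4):1030--1045, 2007.

\bibitem{BIM10}
P.~Bir\'o, R.W. Irving, and D.F. Manlove.
\newblock Popular matchings in the marriage and roommates problems.
\newblock In {\em Proceedings of the 7th CIAC}, pages 97--108, 2010.

\bibitem{CHK17}
\'A.~Cseh, C.-C. Huang, and T.~Kavitha.
\newblock Popular matchings with two-sided preferences and one-sided ties.
\newblock {\em SIAM Journal on Discrete Mathematics}, 31(4), 2017. Our description follows arXiv:1603.07168 (March 2016).

\bibitem{DG85}
G.~Demange and D.~Gale.
\newblock The strategy structure of two-sided matching markets.
\newblock {\em Econometrica}, 53(4):873--888, 1985.

\bibitem{DG84}
W.F. Dowling and J.H. Gallier.
\newblock Linear-time algorithms for testing the satisfiability of propositional Horn formulae.
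\newblock {\em Journal of Logic Programming}, 1(3):267--284, 1984.

\bibitem{Gar75}
P.~G\"ardenfors.
\newblock Match making: assignments based on bilateral preferences.
\newblock {\em Behavioral Science}, 20:166--173, 1975.

\bibitem{GNNR19}
K.~Gopal, M.~Nasre, P.~Nimbhorkar, and T.P. Reddy.
\newblock Many-to-one popular matchings with two-sided preferences and one-sided ties.
\newblock In {\em Proceedings of the 25th COCOON}, 2019.

\bibitem{KKMSS22}
T.~Kavitha, T.~Kir\'aly, J.~Matuschke, I.~Schlotter, and U.~Schmidt-Kraepelin.
\newblock The popular assignment problem: when cardinality is more important than popularity.
\newblock In {\em Proceedings of the 33rd SODA}, 2022. Popularity with penalty is treated in the full version, arXiv:2110.10984.

\bibitem{KMN11}
T.~Kavitha, J.~Mestre, and M.~Nasre.
\newblock Popular mixed matchings.
\newblock {\em Theoretical Computer Science}, 412(24):2679--2690, 2011.

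\bibitem{Sch03}
A.~Schrijver.
\newblock {\em Combinatorial Optimization: Polyhedra and Efficiency}.
\newblock Springer, 2003.

\end{thebibliography}

\end{document}
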